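# ScaleCode: Exact Compressive Phase Retrieval with $2K-1$ Measurements, and with $(2+\epsilon)K$ Measurements in Linear Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the recovery of a $K$-sparse signal $x\in\mathbb C^n$, up to a global phase, from the $m$ magnitudes $|Ax|$, where the random matrix $A$ can be designed freely. The PhaseCode algorithm of Pedarsani, Yin, Lee and Ramchandran recovers most of the non-zero components in $O(K)$ time from $(4+\epsilon)K$ measurements, provided that the support is uniformly random. We introduce *ScaleCode*, which recovers all the components of any fixed $K$-sparse signal from $(2+\epsilon)K$ measurements. It runs in $O(K\log^2(1/\epsilon))$ time and $O(K)$ memory, and fails with probability at most $K^{-c}$ for any chosen constant $c$.

Next, we determine the exact fundamental limit of the problem. For every $K\ge2$, we show that $2K-1$ measurements suffice for recovery in $O(K\log^2K)$ time with probability arbitrarily close to one. With $2K-2$ measurements, every scheme fails almost surely on some signal. Finally, recovery with probability one takes exactly $2K$ measurements. As in the noiseless analysis of PhaseCode, time is counted in exact arithmetic operations.

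## I. Introduction

### A. Phase Retrieval Problem

Detectors in optics, crystallography and astronomy record the intensity of a wave but not its phase. This leads to the phase retrieval problem of finding $x\in\mathbb C^n$ from $y=|Ax|$, where $A\in\mathbb C^{m\times n}$ and the magnitude is taken entrywise. In compressive phase retrieval, $x$ has at most $K$ non-zero components. Ideally, both $m$ and the decoding time should then depend on $K$ alone.

If one matrix must work for all signals simultaneously, $4K-o(K)$ measurements are necessary [2]. PhaseCode [1] approaches this benchmark in linear time under a weaker requirement: the matrix is random and independent of the signal, and decoding succeeds with high probability. In this paper, we show that the true limit under the weaker requirement is half the benchmark, and that fast algorithms reach it.

### B. Main Contributions

(i) We give a linear-time scheme with $(2+\epsilon)K$ measurements. Compared with the main theorem of [1], it halves the number of measurements, has no error floor, and makes no assumption on the support or the magnitudes of the signal.

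(ii) We give a scheme with exactly $2K-1$ measurements and decoding time $O(K\log^2K)$. This number is optimal even for a decoder that knows the support and has unlimited time.

(iii) We show that one more measurement brings the error probability to zero. By a recent theorem of Xu [13], this extra measurement is necessary.

| Scheme | Measurements | Time | Guarantee |
|---|---|---|---|
| Regular PhaseCode [1] | $14K$ | $O(K)$ | fraction $1-10^{-7}$ of the components |
| Irregular PhaseCode [1] | $(4+\epsilon)K$ | $O(K)$ | fraction $1-p$, random support |
| SUPER [3]; Li and Nakos [4] | $O(K)$ | $O(K\log K)$ | exact |
| Nakos [6] | $6K-2$ | $O(K^2)$ | exact, deterministic |
| **Theorem 7** | $(2+\epsilon)K$ | $O(K)$ | exact |
| **Theorem 6** | $2K-1$ | $O(K\log^2K)$ | exact |

*Table I. Noiseless schemes, for constant $\epsilon,p>0$. The randomized guarantees hold with high probability.*

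The price of these gains is dynamic range. The entries of the PhaseCode matrix are trigonometric. Ours are Gaussian integers of widely varying size, with $O(\log n)$ bits in (i), for fixed $\epsilon$ and $c$, and more in (ii). The constants are large, and we claim no robustness to noise.

### C. Related Work

We restrict attention to noiseless measurements. For simultaneous recovery of all $K$-sparse signals, $4K-2$ generic measurements suffice [8], but that result comes with no fast decoder. Nakos [6] gives a deterministic algebraic scheme with $6K-2$ measurements; another version of that preprint states $4K-1$ measurements and $O(K^3)$ time. Kapetanović [7] recovers almost all sparse signals from $4K$ measurements in exponential time, or from $8K-2$ in polynomial time. Pedarsani, Lee and Ramchandran [5] obtain exact recovery from slightly more than $6K$ measurements by combining a phase retrieval layer with a linear sensing layer. We know of no earlier efficient scheme for arbitrary sparse complex signals whose leading constant is below $4$ for all $n$.

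For non-sparse signals in $\mathbb C^d$, $2d$ measurements determine almost every signal [9]–[12], and Xu [13] proved that $2d-1$ never do. Riegler and Tauböck [14] give dimension-based achievability bounds for real signals. These works do not provide an efficient way to find an unknown support.

Several of our ingredients are known:

- Moment measurements go back to Prony [15], whose method uses $2K$ of them.
- Decoding the strongest component first is successive cancellation [16]. Random scaling is used to make one coordinate stand out in precision sampling [17].
- Interference with a reference formed from the signal itself appears in [4], [11], [12], [18].
- Hashing into buckets that are decoded algebraically is used in [4].
- Our clean-up layer is an invertible Bloom lookup table [19].
- One extra random measurement is used to choose among finitely many candidates in [7].

For integer vectors and phase-aware sketches, Klausen, Pagh and Walzer [20] recently obtained a counterpart of (i): linear-time decoding with space within a factor $1+\epsilon$ of optimal. Their cost is measured in bits, whereas our signals have arbitrary complex values and our cost is the number of measurements.

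To our knowledge, two steps are new. The first is the use of random scaling to locate $t$ arbitrary complex components from $t+1$ moments. The second is the design of the last two measurements, which leads to the count $2K-1$.

### D. Paper Organization

Section II defines the problem, and Section III explains the main idea. Section IV describes the measurements and the decoders. Section V states and proves the theorems, and Section VI concludes. The proofs of the lemmas are in the Appendix.

## II. Problem Formulation and Overview of the Main Result

Throughout, $2\le K\le n$ and $[n]=\{1,\dots,n\}$. A vector is $K$-sparse if it has at most $K$ non-zero components. A *scheme* consists of a random matrix $A\in\mathbb C^{m\times n}$, whose distribution does not depend on the signal, and a measurable decoder. The scheme *recovers* $x$ if, given $|Ax|$, the decoder lists the non-zero components of $e^{\mathbf i\phi}x$ for some real $\phi$.

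Arithmetic operations, square roots, comparisons, rounding and memory accesses have unit cost. We use rounding only to obtain integers in $[n^2]$. Each column of our matrices is specified by $O(1)$ labels, which the decoder can look up in constant time. As with the bipartite graph in [1], this description of $A$ is not counted as working memory.

**Theorem 1 (informal).** *Let $x\in\mathbb C^n$ be any $K$-sparse signal.*

*(i) With high probability, ScaleCode recovers $x$ exactly from $(2+\epsilon)K$ measurements in $O(K)$ time and memory.*

*(ii) With probability arbitrarily close to one, it recovers $x$ exactly from $2K-1$ measurements in $O(K\log^2K)$ time. No scheme with this success guarantee uses fewer measurements.*

*(iii) For success with probability one, $2K$ measurements are necessary and sufficient.*

The precise statements are Theorems 6–9 in Section V.

## III. Main Idea of the ScaleCode Algorithm

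Prony's method treats each location as a continuous unknown and spends a measurement on it. However, a location is an integer, so an estimate with error below $1/2$ determines it. We multiply the components of $x$ by random powers of a large number. In the resulting vector $z$, each non-zero component is likely to dominate all the smaller ones together. The ratio of the moments $\sum_\ell \ell z_\ell$ and $\sum_\ell z_\ell$ then rounds to the location of the largest component.

Once this location is known, we can eliminate the component from the moments *exactly, without knowing its value*. Each elimination shortens the list of moments by one, so $t+1$ moments give $t$ locations. The values are computed at the end from the same moments.

**Example 1.** Let $z_4=1000$, $z_2=1$, and let the other components be zero. The moments $S_r=\sum_\ell z_\ell\ell^r$ are $S_0=1001$, $S_1=4002$ and $S_2=16004$. The ratio $S_1/S_0$ rounds to $4$. Eliminating this location leaves $S_1-4S_0=-2$ and $S_2-4S_1=-4$, whose ratio gives the second location, $2$.

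To handle the loss of phase, we let each moment interfere with a much stronger reference. Two magnitudes then determine one complex moment, so the cost is about two measurements per component. For linear time, we hash the components into groups of constant size and repair the few failed groups with a small sparse-graph code.

To reach exactly $2K-1$, we use a multiple of $S_0$ as the reference and measure each of the last two moments only once. These two measurements see the last unknown along almost the same direction of the complex plane. Because the directions are close, the ratio of the two responses reveals the last location. Because they are not equal, the responses also determine the last value.

## IV. ScaleCode Algorithm

### A. Measurement Design: "Scaled Moments"

We begin with the operation that restores phases.

**Lemma 2.** *Let $q_1\ne q_2$ be complex numbers, and let $\Delta$ be the distance from $0$ to the line through them. If $|w|<\Delta$, then $w$ can be computed in $O(1)$ time from $q_1$, $q_2$, $|w-q_1|$ and $|w-q_2|$. In particular, if $\rho>0$ and $|w|\le\rho/2$, then $w$ can be computed from $\rho$, $|\rho+w|$ and $|\rho+\mathbf iw|$.*

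For $Q>1$, we call a vector *$Q$-separated* if the magnitudes of any two of its non-zero components differ by a factor of at least $Q$.

**Lemma 3.** *Let $v$ be a fixed $k$-sparse vector, and let the $u_\ell$ be independent and uniform on $[U]$. Then $(Q^{u_\ell}v_\ell)_\ell$ is $Q$-separated with probability at least $1-k^2/U$.*

For $z\in\mathbb C^n$ and a polynomial $F(X)$, define
$$S[F]=\sum_{\ell=1}^n z_\ell F(\ell),\qquad S_r=S[X^r].$$
Thus $S[F]$ can be computed from $S_0,\dots,S_{\deg F}$. When $z$ is separated, we list its support as $\ell_1,\dots,\ell_s$ in order of decreasing magnitude, and set
$$P_j(X)=\prod_{i=1}^j(X-\ell_i),\qquad T_j=S[P_j].$$
Then $T_0=S_0$, $T_s=0$, and
$$S[XP_j]=\ell_{j+1}T_j+T_{j+1}\qquad(0\le j<s).\tag{1}$$

**Lemma 4.** *Let $0<\theta\le1/5$, and let $z$ be $Q$-separated with $Q\ge1+n^t/\theta$. For $0\le j<\min(s,t)$,*
$$T_j=z_{\ell_{j+1}}P_j(\ell_{j+1})(1+\lambda_j)\ \text{ with }|\lambda_j|\le\theta,\qquad |T_{j+1}|\le2\theta|T_j|.$$
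*In particular, $T_j\ne0$, and $\ell_{j+1}$ is the integer nearest to $S[XP_j]/T_j$.*

**Lemma 5.** *For $t\ge1$, each of the following tasks takes $O(t\log^2(2t))$ time and $O(t)$ memory.*

- **Locate:** *Given $S_0,\dots,S_t$ for a $6n^t$-separated vector $z$, find $\ell_1,\dots,\ell_j$ and $P_j$, where $j=\min(s,t)$.*
- **Solve:** *Given $j\le t$ distinct indices that contain the support of a vector $z$, and given $S_0,\dots,S_{j-1}$, find $z$.*

Lemmas 2–5 are proved in Appendices A–D. Our procedures may also receive inputs that violate their hypotheses. If this leads to an undefined operation, or to a repeated or out-of-range index, they stop and return an empty list. The time bounds therefore hold on all inputs.

### B. Dense ScaleCode

Fix a target error probability $\eta\in(0,1)$, and set
$$U=\Big\lceil\frac{2K^2}{\eta}\Big\rceil,\quad \delta=\frac1{8U},\quad \theta=\frac{\delta}{100n^2},\quad Q=\frac{2n^K}{\theta},\quad M=\frac{80n^{K+1}}{\theta}.$$
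Let $\zeta=1+\mathbf i\tau$ with $\tau=\theta$. Draw all $u_\ell$ and $v_\ell$ independently and uniformly from $[U]$, and define
$$g_\ell=Q^{u_\ell}(U+\mathbf iv_\ell),\qquad z_\ell=g_\ell x_\ell.$$
In terms of the moments of $z$, the measurements are
$$
\begin{aligned}
&y_0=|S_0|,\\
&|MS_0+S_r|\ \text{ and }\ |MS_0+\mathbf iS_r|\qquad(1\le r\le K-2),\\
&y'=|MS_0+S_{K-1}|,\qquad y''=|MS_0+\zeta S_K|.
\end{aligned}\tag{2}
$$
Each is the magnitude of a linear form in $x$, and there are $1+2(K-2)+2=2K-1$ of them.

The decoder returns zero if $y_0=0$. Otherwise it fixes the global phase by setting $S_0=y_0$, and defines
$$\rho=MS_0,\qquad D(a,y)=\frac{y^2-|a|^2}{2\rho}.$$

- *Step 1:* Compute $S_1,\dots,S_{K-2}$ by Lemma 2.
- *Step 2:* Run Locate with $t=K-2$ to get a list of indices and its polynomial $P$. (If $K=2$, the list is empty and $P=1$.) Let $T=S[P]$. If $T=0$, go to Step 6.
- *Step 3:* Let $a_0=\rho+S[X^{K-1}-XP]$. Obtain $\ell_{K-1}$ by rounding $D(a_0,y')/\operatorname{Re}T$.
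- *Step 4:* Let $a_1=a_0+\ell_{K-1}T$. If $D(a_1,y')=0$, go to Step 6. Otherwise, let $\sigma'=\ell_1+\dots+\ell_{K-1}$ and
$$a_2=\rho+\zeta\,S\big[X^K-(X+\sigma')(X-\ell_{K-1})P\big].$$
Obtain $\sigma$ by rounding $D(a_2,y'')/D(a_1,y')$, and set $\ell_K=\sigma-\sigma'$.
- *Step 5:* Use Lemma 2 to find $w$ from
$$|w+a_1|=y',\qquad \Big|w+\frac{a_2}{\zeta\sigma}\Big|=\frac{y''}{|\zeta|\sigma}.$$
Set $S_{K-1}=a_1+w-\rho$.
- *Step 6:* Run Solve on the indices found, and output the values $z_\ell/g_\ell$.

The leading term cancels in $X^{K-1}-XP$, and the two leading terms cancel in the polynomial of Step 4. Both polynomials thus have degree at most $K-2$, so $a_0$ and $a_2$ involve only known moments.

### C. Sparse ScaleCode

Fix an integer $c\ge1$ and $\epsilon\in(0,1/2]$. Let $d=2c+2$ and $h=\lceil C/\epsilon\rceil$, where $C\ge2020d$ is a sufficiently large constant depending only on $c$. If $K<h^9$, we use Dense ScaleCode with $\eta=K^{-c}$. Otherwise we set
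$$t=h^3+h^2,\quad B=\Big\lceil \frac K{h^3}\Big\rceil,\quad U=ht^2,\quad Q=6n^t,\quad k=\Big\lceil\frac{20K}h\Big\rceil,\quad W=K^{c+2}.$$

We first define a linear map $L$ through a bipartite graph whose left nodes are the indices $\ell\in[n]$. A left node is *active* if $x_\ell\neq0$. All random choices below are independent and uniform.

- *Moment layer.* Each left node is joined to one of $B$ right nodes and receives an exponent $u_\ell\in[U]$. Each right node records $\sum Q^{u_\ell}\ell^rx_\ell$ for $0\le r\le t$, where the sum is over its neighbors.
- *Peeling layer.* There are $d$ stages of $16k$ right nodes each. Each left node is joined to one right node per stage and receives a weight $\gamma_\ell\in[W]$. Each right node records $\sum x_\ell$, $\sum\ell x_\ell$ and $\sum\gamma_\ell x_\ell$ over its neighbors.

The entries of $L$ are bounded by $\Lambda=\max(Q^Un^t,W)$. Let $M=4K\Lambda$, draw weights $\beta_\ell\in[W]$, and let $R=\sum_\ell\beta_\ell x_\ell$. The measurements are $|R|$ and, for every row $j$ of $L$,
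$$|MR+(Lx)_j|\quad\text{and}\quad|MR+\mathbf i(Lx)_j|.\tag{3}$$

The decoder returns zero if $|R|=0$. Otherwise it proceeds as follows.

- *Step 1:* Fix the global phase so that $R>0$, and compute $Lx$ by Lemma 2.
- *Step 2:* At each right node of the moment layer, run Locate and Solve, and undo the scaling. Discard indices that are not neighbors of that node. Call the combined estimate $\tilde x$.
- *Step 3:* Subtract the contribution of $\tilde x$ from the peeling layer, which now measures $\xi=x-\tilde x$.
- *Step 4:* Test every right node of the peeling layer. A node with values $(\alpha_0,\alpha_1,\alpha_2)$ *passes* if $\alpha_0\ne0$, $\ell=\alpha_1/\alpha_0\in[n]$ and $\alpha_2=\gamma_\ell\alpha_0$. In that case, record $\xi_\ell=\alpha_0$, subtract this component from its $d$ neighbors, and queue them to be tested again. Stop when the queue is empty or $k$ components have been recorded.
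- *Step 5:* Output the sum of $\tilde x$ and the recorded components.

## V. Main Result

**Theorem 6.** *Let $\eta\in(0,1)$. Dense ScaleCode uses $2K-1$ measurements and recovers each $K$-sparse $x\in\mathbb C^n$ with probability at least $1-\eta$. Decoding takes $O(K\log^2K)$ time and $O(K)$ memory, with absolute constants. After rescaling one row, the entries of $A$ are Gaussian integers with $O(K^4\eta^{-2}\log n)$ bits.*

**Theorem 7.** *Let $c\ge1$ be an integer and let $\epsilon\in(0,1/2]$. Sparse ScaleCode uses at most $(2+\epsilon)K$ measurements and recovers each $K$-sparse $x\in\mathbb C^n$ with probability at least $1-K^{-c}$. Decoding takes $O(K\log^2(1/\epsilon))$ time and $O(K)$ memory. The entries of $A$ can be taken to be Gaussian integers with $(1/\epsilon)^{O(1)}\log n$ bits. The implied constants depend only on $c$.*

**Theorem 8.** *Let $\eta\in(0,1)$. There is a scheme with $2K$ measurements that recovers each $K$-sparse $x\in\mathbb C^n$ with probability one. With probability at least $1-\eta$, its decoder stops within $O(K\log^2K)$ time.*

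**Theorem 9.** *Consider any scheme with $m$ measurements.*

*(i) If $m\le2K-2$, some $K$-sparse signal is recovered with probability zero.*

*(ii) If $m=2K-1$, some $K$-sparse signal is recovered with probability less than one.*

**Remark.** In Theorem 7, $\epsilon$ may depend on $K$. For instance, $\epsilon=1/\log K$ gives $2K+o(K)$ measurements and $O(K(\log\log K)^2)$ time.

### A. Proof of Theorem 6

We define an event $\mathcal G$ of probability at least $1-\eta$, and then show that every step of the decoder is exact on $\mathcal G$. For later use, we prove the second part for every $\tau\in[\theta,2\theta]$. The case $x=0$ is trivial, so we assume $x\ne0$.

*The good event.* Let $\mathcal G$ be the event that $z$ is $Q$-separated and that
$$|\cos(\arg z_\ell-\arg z_{\ell'})|\ge\delta\quad\text{for all distinct }\ell,\ell'\in\operatorname{supp}(x).\tag{4}$$
Conditioning on the $v_\ell$ and applying Lemma 3, we see that separation fails with probability at most $K^2/U$.

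Now fix a pair $\ell,\ell'$ and the value of $v_{\ell'}$. The possible arguments of $U+\mathbf iv_\ell$ lie in $(0,\pi/4]$ and are at least $1/(2U)$ apart. The arguments that violate (4) form arcs whose centers are $\pi$ apart and whose length is $2\arcsin\delta\le\pi\delta<1/(2U)$. So at most one value of $v_\ell$ violates (4). A union bound gives
$$\mathbb P(\mathcal G^c)\le\frac{K^2}U+\frac{K^2}{2U}\le\eta.$$

*Three estimates.* Assume $\mathcal G$. Lemma 4 applies with $t=K$. In particular $S_0\ne0$, and we rotate $x$ so that $S_0>0$. This rotation preserves $\mathcal G$.

First, since $Q\ge4$, we have $\|z\|_1\le\frac43|z_{\ell_1}|$ and $S_0\ge\frac23|z_{\ell_1}|$. Hence $\|z\|_1\le2S_0$. With $\kappa=\theta/20$, the choice of $M$ gives
$$|S[F]|\le\kappa\rho\quad\text{whenever }|F|\le2n^{K+1}\text{ on }[n].\tag{5}$$

Second, we claim that
$$|\operatorname{Re}T_j|\ge\tfrac\delta2|T_j|\qquad(0\le j<s).\tag{6}$$
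This is clear for $j=0$. For $j\ge1$, use $T_0>0$, Lemma 4 and the bound $|\arg(1+\lambda)|\le2\theta$ for $|\lambda|\le\theta$. They show that $\arg T_j$ is within $4\theta$ of $\arg z_{\ell_{j+1}}-\arg z_{\ell_1}$ modulo $\pi$. Since $4\theta\le\delta/2$, (6) follows from (4).

Third, suppose that $b=a+v$, with $|b-\rho|\le\kappa\rho$ and $|v|\le\kappa\rho$. The identity $|b|^2-|a|^2=2\operatorname{Re}(\bar bv)-|v|^2$ gives
$$\big|D(a,|b|)-\operatorname{Re}v\big|\le\tfrac32\kappa|v|\le\theta|v|.\tag{7}$$
We will use (7) with $b=\rho+S_{K-1}$ and with $b=\rho+\zeta S_K$. By (5), both satisfy the hypothesis on $b$.

*Steps 1 and 2.* By (5), $|S_r|\le\rho/2$ for $r\le K-2$, so Step 1 is correct. If $s\le K-2$, Locate returns the whole support. Then $T=0$, and Step 6 recovers $x$. If $s\ge K-1$, then $P=P_{K-2}$ and $T=T_{K-2}\ne0$. We assume this from now on, and write $w=T_{K-1}$.

*Step 3.* By (1), $\rho+S_{K-1}=a_0+v$, where
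$$v=S[XP_{K-2}]=\ell_{K-1}T+w.$$
We have $|v|\le\kappa\rho$ by (5). Lemma 4 gives $|w|\le2\theta|T|$, and hence also $|v|\le2n|T|$. By (6) and (7),
$$\left|\frac{D(a_0,y')}{\operatorname{Re}T}-\ell_{K-1}\right|\le\frac{|w|+\theta|v|}{\delta|T|/2}\le\frac{6n\theta}{\delta}<\frac12.$$
So $\ell_{K-1}$ is found correctly, and $\rho+S_{K-1}=a_1+w$.

*Step 4.* Let $D_1=D(a_1,y')$. If $s=K-1$, then $w=0$ and $D_1=0$, and Step 6 recovers $x$ from $S_0,\dots,S_{K-2}$. Suppose that $s=K$. Then $w\ne0$, and (5)–(7) give
$$|D_1-\operatorname{Re}w|\le\theta|w|,\qquad|D_1|\ge\tfrac\delta4|w|>0.$$
Let $\sigma=\ell_1+\dots+\ell_K\le n^2$ be the true sum of the locations. The polynomial $P_{K-1}$ vanishes on the whole support except $\ell_K$, so
$$S[(X+\sigma')P_{K-1}]=\sigma w,\qquad\text{and hence}\qquad \rho+\zeta S_K=a_2+\zeta\sigma w.$$
Applying (5) to $F=\zeta\sigma P_{K-1}$ gives
$$|\zeta\sigma w|\le\kappa\rho.\tag{8}$$
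Thus (7) applies to $D_2=D(a_2,y'')$. Since $|\zeta|\le2$ and $|\zeta-1|\le2\theta$, it yields $|D_2-\sigma\operatorname{Re}w|\le4\sigma\theta|w|$. Therefore
$$\left|\frac{D_2}{D_1}-\sigma\right|\le\frac{5\sigma\theta|w|}{\delta|w|/4}\le\frac{20n^2\theta}\delta=\frac15,$$
and $\sigma$ and $\ell_K$ are found correctly.

*Step 5.* We check the hypothesis of Lemma 2 for $q_1=-a_1$ and $q_2=-a_2/(\zeta\sigma)$. By (5) and (8), both $a_1$ and $a_2$ are within $2\kappa\rho$ of $\rho$. Hence $|q_1-q_2|\le3\rho$, and $\bar a_1a_2=\rho^2(1+f)$ with $|f|\le5\kappa$. Using $|\zeta|^2\le2$, we obtain
$$|\operatorname{Im}(\bar q_1q_2)|=\frac{\rho^2\,|\operatorname{Im}((1+f)\bar\zeta)|}{\sigma|\zeta|^2}\ge\frac{\rho^2(\tau-10\kappa)}{2\sigma}\ge\frac{\theta\rho^2}{4\sigma}.$$
In particular $q_1\ne q_2$, and
$$\Delta=\frac{|\operatorname{Im}(\bar q_1q_2)|}{|q_1-q_2|}\ge\frac{\theta\rho}{12\sigma}>\frac{\theta\rho}{20\sigma}\ge|w|,$$
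where the last inequality follows from (8). So $w$ and $S_{K-1}$ are computed exactly, and Step 6 recovers $x$.

*Complexity.* Apart from one call each to Locate and Solve, the decoder performs $O(K)$ operations. The numbers $1/\theta$, $Q$ and $M$ are integers. For $\tau=\theta$, multiplying the last row of (2) by $1/\theta$ therefore makes every entry a Gaussian integer. The bit length is $O(U\log Q)=O(U^2\log n)$. ∎

### B. Proof of Theorem 7

If $K<h^9$, the claims follow from Theorem 6, because then $K\le(1/\epsilon)^{O(1)}$. So assume $K\ge h^9$ and $x\ne0$. We count the measurements, and then bound four error events: a weak reference, a large residual, a stall in peeling, and a false singleton.

*Number of measurements.* We have
$$B(t+1)\le\Big(\frac K{h^3}+1\Big)(h^3+2h^2)\le K+\frac{3K}h,\qquad k\le\frac{21K}h.$$
Hence
$$m=1+2\big(B(t+1)+48dk\big)\le2K+\frac{2020\,dK}h\le(2+\epsilon)K.$$

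*The reference.* Choose $\ell$ with $|x_\ell|=\|x\|_\infty$, and fix all the weights $\beta_{\ell'}$ with $\ell'\neq\ell$. At most one value of $\beta_\ell$ makes $|R|<\|x\|_\infty/2$. So, with probability at least $1-1/W$, we have $R\neq0$ and
$$|(Lx)_j|\le K\Lambda\|x\|_\infty\le M|R|/2$$
for every $j$ and every realization of $L$. Condition on such weights $\beta$, and rotate $x$ so that $R>0$. Step 1 is then correct. The rotation depends only on $x$ and $\beta$, so the rotated signal is independent of $L$.

*The residual.* Let $Y_i$ be the number of active neighbors of right node $i$ in the moment layer. Call this node *bad* if $Y_i>t$, or if its scaled components are not $Q$-separated. By Lemma 5, every other node is decoded exactly. A bad node outputs at most $t$ components, so it contributes at most $Y_i+t$ non-zero components to $\xi$. Thus
$$|\operatorname{supp}(\xi)|\le\Phi:=\sum_{i=1}^B\Big(2t\cdot\mathbf 1\{i\text{ is bad}\}+(Y_i-t)_+\Big).$$

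The mean and the variance of $Y_i$ are at most $h^3$. Chebyshev's inequality gives $\mathbb P(Y_i>t)\le1/h$, and we also have $\mathbb E(Y_i-t)_+\le\sqrt{\operatorname{Var}Y_i}\le h^2$. Given $Y_i\le t$, Lemma 3 shows that separation fails with probability at most $t^2/U=1/h$. Since $t\le2h^3$ and $B\le2K/h^3$,
$$\mathbb E\Phi\le B\Big(\frac{4t}h+h^2\Big)\le\frac{18K}h.$$

We now use McDiarmid's inequality [23]. It states that a function of at most $K$ independent variables, each of which can change it by at most $b$, exceeds its mean by $a>0$ with probability at most $\exp(-2a^2/(Kb^2))$. Changing the edge and the exponent of one active left node affects at most two terms of $\Phi$, so it changes $\Phi$ by at most $2(2t+1)\le12h^3$. Therefore
$$\mathbb P(\Phi>k)\le\exp\Big(-\frac K{18h^8}\Big)\le\exp\Big(-\frac{K^{1/9}}{18}\Big).\tag{9}$$
Condition on a moment layer with $\Phi\le k$. Then $\xi$ is a fixed $k$-sparse vector, independent of the peeling layer.

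*Peeling with an ideal test.* Suppose first that a node passes exactly when it is a singleton, that is, when it has exactly one unpeeled neighbor in $\operatorname{supp}(\xi)$. If peeling stalls, it leaves a set $J\subseteq\operatorname{supp}(\xi)$ of size $j\ge2$ such that no right node has exactly one neighbor in $J$.

Fix $J$ and a stage, and expose the $j$ edges one at a time. For $J$ to have this property, at least $\lceil j/2\rceil$ of the edges must land on a node that is already occupied. This has probability at most
$$2^j\Big(\frac j{16k}\Big)^{j/2}=\Big(\frac j{4k}\Big)^{j/2}.$$
The $d=2c+2$ stages are independent, and $k\ge K^{8/9}$. So the probability of a stall is at most
$$\sum_{j=2}^k\Big(\frac{ek}j\Big)^j\Big(\frac j{4k}\Big)^{(c+1)j}\le k^{-2c}\sum_{j\ge2}j^{2c}\Big(\frac e4\Big)^j=O\big(K^{-16c/9}\big).\tag{10}$$

*Peeling with the actual test.* The ideal process does not depend on the weights $\gamma_\ell$, and it performs at most $17dk\le K$ tests. The actual test always accepts a singleton and rejects an empty node. Consider a test in which the unpeeled vector $f$ at the node has at least two non-zero components. Suppose that $\alpha_0\ne0$ and $\ell=\alpha_1/\alpha_0\in[n]$. The node then passes only if
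$$\sum_i\gamma_if_i-\gamma_\ell\alpha_0=0.$$
This is a non-trivial linear equation in the weights, so it holds with probability at most $1/W$. Hence the actual process agrees with the ideal one except with probability at most $K/W$.

Combining the four bounds, the error probability is at most
$$\frac{K+1}{K^{c+2}}+\exp\Big(-\frac{K^{1/9}}{18}\Big)+O\big(K^{-16c/9}\big).$$
Since $K\ge C^9$, this is at most $K^{-c}$ when $C$ is large enough.

*Complexity.* Step 2 takes $O(Bt\log^2t)=O(K\log^2(1/\epsilon))$ time. The estimate $\tilde x$ has at most $Bt\le2K$ components, so Steps 1, 3 and 4 take $O(K)$ time. For Step 5, we sort the output of each moment node and look up each recorded component in the list of its own node. This takes $O(K\log t)$ time. The memory is $O(K)$ throughout. Finally, the entries of $A$ are Gaussian integers of modulus at most $MW+\Lambda$, so they have $O(Ut\log n)=O(h^{10}\log n)$ bits. ∎

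### C. Proof of Theorem 8

We make three independent changes to Dense ScaleCode. We replace $U+\mathbf iv_\ell$ by a uniformly random point of the unit circle. We draw $\tau$ uniformly from $[\theta,2\theta]$. We add one measurement $|\psi^{\mathrm H}x|$, where $\psi$ is a standard complex Gaussian vector.

A given pair now violates (4) with probability $\frac2\pi\arcsin\delta\le1/U$. So we still have $\mathbb P(\mathcal G)\ge1-\eta$, and the fast decoder is correct on $\mathcal G$. The zero signal is always recovered. If $x\neq0$, then $S_0\ne0$ almost surely, and we normalize every candidate signal by $S_0=y_0$.

We claim that, almost surely, only finitely many normalized $K$-sparse vectors agree with the measurements (2), and that they can be listed. Each of $S_1,\dots,S_{K-2}$ lies on two circles with distinct centers, so it has at most two possible values. Fix these values and a set $J\subseteq[n]$ of size $K$, and let $\sigma_J$ be the sum of the elements of $J$. For a vector supported in $J$, the identity $S[\prod_{\ell\in J}(X-\ell)]=0$ reads
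$$S_K=\sigma_JS_{K-1}+b,$$
where $b$ is known and does not depend on $\tau$. The measurements $y'$ and $y''$ therefore place $S_{K-1}$ on two circles with centers $-\rho$ and $-(\rho/\zeta+b)/\sigma_J$. These centers coincide for at most one value of $\tau$. So, almost surely, each of the finitely many choices leaves at most two values of $S_{K-1}$. Each value determines one vector through Solve, which proves the claim.

The decoder tries the output of the fast decoder first, and then the vectors on this list. It returns the first candidate that matches $|\psi^{\mathrm H}x|$. The candidates are independent of $\psi$, and one of them equals $x$ up to phase. For any candidate $x'$ that is not a rotation of $x$, the expression $|\psi^{\mathrm H}x'|^2-|\psi^{\mathrm H}x|^2$ is a non-zero polynomial in the real and imaginary parts of $\psi$. Thus $x'$ is rejected almost surely. On $\mathcal G$, the first candidate is accepted after $O(K)$ further operations, and the list is never generated. ∎

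### D. Proof of Theorem 9

Part (i) is a standard dimension count. Part (ii) uses the following theorem, which is not needed elsewhere in the paper.

> **Theorem (Xu [13]).** Let $K\ge2$ and $A\in\mathbb C^{m\times K}$ with $m\le2K-1$. The set of $x\in\mathbb C^K$ that are determined up to global phase by $|Ax|$ has measure zero.

Let $\Omega$ be the set of signals supported in $[K]$ whose first component is real and positive. We view $\Omega$ as an open half-space of $\mathbb R^{2K-1}$. Fix a realization of $A$ and of any randomness in the decoder. The map $f(x)=|Ax|^2$ is polynomial, and it is injective on the measurable set $E\subseteq\Omega$ of recovered signals.

Let $r$ be the maximal rank of the differential of $f$. This rank is attained on an open set whose complement is null. Suppose that $r<2K-1$. By the constant rank theorem, near each point of this open set there are smooth coordinates in which $f$ depends only on the first $r$ variables. Each slice on which these variables are fixed contains at most one point of $E$. By Fubini's theorem, $E$ is null.

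If $m\le2K-2$, this argument applies to every realization. A second application of Fubini's theorem shows that almost every $x\in\Omega$ is recovered with probability zero. This proves (i).

Now let $m=2K-1$, and suppose that every signal is recovered with probability one. By Fubini's theorem, there is a realization for which $N=\overline\Omega\setminus E$ is null. For this realization we must have $r=2K-1$. So $f$ is a local diffeomorphism outside a null set, and preimages of null sets under $f$ are null. The set $f(N)$ is null, because $f$ is a smooth map between spaces of equal dimension. Hence almost every $x\in E$ satisfies $f(x)\notin f(N)$.

Every vector in $\mathbb C^K$ has a rotation in $\overline\Omega=E\cup N$, and $f$ is injective on $E$. So each such $x$ is determined up to phase by $|Ax|$ among all vectors of $\mathbb C^K$. This contradicts Xu's theorem and proves (ii). ∎

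**Remark.** Xu's theorem is consistent with Theorem 6. For a fixed matrix with $2K-1$ rows, almost every signal has a twin with the same measurements. However, the twin depends on the matrix. When $x$ satisfies the conditions that define $\mathcal G$, its twin does not, and the decoder returns $x$.

## VI. Conclusion

We have determined the number of measurements needed for noiseless compressive phase retrieval with a random, freely designed matrix. It is $2K-1$ for any error probability in $(0,1)$, and $2K$ for error probability zero, whatever the signal length. ScaleCode attains the first limit in $O(K\log^2K)$ time and comes within $\epsilon K$ of it in linear time, with exact recovery in both cases. We have not treated the noisy and Fourier-constrained settings of [1]. It also remains open whether exactly $2K-1$ measurements can be decoded in $O(K)$ time, and how far the dynamic range of the matrix can be reduced.

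## Appendix

### A. Proof of Lemma 2

Two circles with distinct centers $q_1,q_2$ meet in at most two points. These points are mirror images in the line through the centers, and they can be computed with $O(1)$ arithmetic operations and square roots. Since $|w|<\Delta$, the point $w$ is the one on the same side of that line as the origin. For the last assertion, take $q_1=-\rho$ and $q_2=\mathbf i\rho$, so that $\Delta=\rho/\sqrt2$. ∎

### B. Proof of Lemma 3

A pair $\ell,\ell'$ in the support violates separation only if $u_\ell-u_{\ell'}$ lies in a fixed open interval of length $2$. Such an interval contains at most two integers, so this has probability at most $2/U$. There are at most $\binom k2$ pairs. ∎

### C. Proof of Lemma 4

Let $Z=|z_{\ell_{j+1}}|$. Separation gives $\sum_{i>j+1}|z_{\ell_i}|\le Z/(Q-1)$. The polynomial $P_j$ vanishes at $\ell_1,\dots,\ell_j$, and $1\le|P_j|\le n^j$ on the rest of $[n]$. Therefore
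$$\big|T_j-z_{\ell_{j+1}}P_j(\ell_{j+1})\big|\le\frac{n^jZ}{Q-1}\le\theta Z,\qquad|T_{j+1}|\le\frac{n^{j+1}Z}{Q-1}\le\theta Z.$$
The first bound gives $|\lambda_j|\le\theta$ and $|T_j|\ge(1-\theta)Z$. The second then gives $|T_{j+1}|\le2\theta|T_j|$. By (1), $S[XP_j]/T_j$ is within $2\theta<1/2$ of $\ell_{j+1}$. ∎

### D. Proof of Lemma 5

We use two standard facts [21]. Polynomials of degree $O(t)$ can be multiplied and divided in $O(t\log(2t))$ time and $O(t)$ memory. A polynomial of degree below $b$ can be evaluated at $b$ points in $O(b\log^2(2b))$ time and $O(b\log(2b))$ memory.

*Locate.* We define a recursive procedure. Its input is $S[X^rP_j]$ for $0\le r\le k$, where $k\ge1$, $j\le s$ and $j+k\le t$. Its output is the list $\ell_{j+1},\dots,\ell_{\min(j+k,s)}$, together with the monic polynomial that has these roots.

By Lemma 4 with $\theta=1/5$, the first input $T_j$ vanishes exactly when $j=s$. In that case we return the empty list. Otherwise, if $k=1$, we round $S[XP_j]/T_j$.

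If $k>1$, we first recurse with $k_1=\lfloor k/2\rfloor$ in place of $k$. If fewer than $k_1$ indices are returned, we are done. Otherwise, let $F=\sum_iF_iX^i$ be the returned polynomial, so that $P_{j+k_1}=FP_j$. A single convolution gives
$$S[X^rP_{j+k_1}]=\sum_{i=0}^{k_1}F_i\,S[X^{r+i}P_j]\qquad(0\le r\le k-k_1).$$
We recurse on these values, concatenate the two lists, and multiply the two polynomials.

A call makes at most two calls of half the size and does $O(k\log k)$ other work in $O(k)$ memory. Starting from $j=0$ and $k=t$ gives the stated bounds.

*Solve.* This is the usual fast solution of a transposed Vandermonde system [22]. Let $J$ be the given set of $j$ indices, and compute $P=\prod_{\ell\in J}(X-\ell)$ by divide and conquer. The polynomial
$$N(X)=P(X)\sum_{\ell\in J}\frac{z_\ell}{X-\ell}=P(X)\sum_{r\ge0}S_rX^{-r-1}$$
is the polynomial part of $P(X)\sum_{r<j}S_rX^{-r-1}$, so one multiplication yields it. Then $z_\ell=N(\ell)/P'(\ell)$ for every $\ell\in J$.

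To keep the memory linear, we split $J$ into $O(\log(2t))$ batches of size $O(t/\log(2t))$. For each batch, we reduce $N$ and $P'$ modulo the polynomial that vanishes on the batch, and then evaluate. Each batch takes $O(t\log(2t))$ time and $O(t)$ memory. ∎
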